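\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}

\begin{center}
{\Large Averaged Null Energy of Quantum Fields\\[2mm] and the Scale of Bouncing Universes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
\centerline{\large Abstract}
\medskip
\noindent
A spatially flat bouncing universe needs a source whose null energy is negative on average. We bound the averaged null energy of a minimally coupled quantum scalar field from below, for every mass and every homogeneous state, without expanding in the curvature. It follows that $N$ such fields cannot sustain a bounce unless the expansion history contains frequencies of order $M_P/\sqrt{N}$, for curvature-squared couplings of natural size. Below this scale the only null complete solution of the semiclassical Einstein equations is Minkowski space, also when anisotropy is allowed. In the isotropic case conformal fields can be included, and an exact solution shows that the order of the threshold is optimal.

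\newpage

The microwave background has so far revealed no primordial tensor modes, and the data remain compatible with a contraction preceding the present expansion (see \cite{rev} for reviews). Such a history can be followed with semiclassical tools only if the bounce occurs well below the Planck scale. It is therefore important to know which forms of matter can reverse a contraction at low curvature. Quantum fields are the most economical candidates, since even free fields violate all the pointwise energy conditions.

A spatially flat bounce violates the null energy condition, namely $T_{\mu\nu}k^\mu k^\nu\geq0$ for null vectors $k^\mu$. Giovannini \cite{Gio} asked whether the condition might be recovered after integration along a complete null geodesic. From an estimate of the gravitationally produced quanta in two classes of solutions, he argued that this happens for bounces of Planckian scale, and he proposed the averaged condition as a criterion for that scale. For the total source this conclusion cannot be maintained. In line with the classical focusing theorems \cite{foc}, Burwig and Easson \cite{BE} proved that every non-static, null complete, flat Friedmann--Robertson--Walker universe violates the averaged null energy condition. Zhang and Zhou \cite{ZZ} treated the Bianchi I geometries and computed the deficit along each ray. These theorems are geometrical: they say how much negative null energy is required, and they leave open whether quantum fields can supply it.

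Graham and Olum \cite{GO} conjectured that no self-consistent semiclassical solution violates the averaged condition on a complete achronal geodesic. Versions of this statement are known to second order around flat space \cite{FW} and to first order around backgrounds obeying the null energy condition \cite{first}, while test fields can violate it \cite{UO}. As stressed in \cite{ZZ}, none of these results constrains a bounce. The singularity theorems that allow for quantum matter assume an entropy law \cite{GSL}, a smeared energy condition \cite{SNEC}, or the validity of a flat-space inequality on short time scales together with a bound on the field \cite{FK}. General quantum energy inequalities are available in curved space \cite{QEI}, and Olbermann \cite{Olb} minimized the time-smeared energy of each cosmological mode, but these bounds depend on the geometry only implicitly. In this paper we derive a bound that is local in the Hubble rate and holds for arbitrarily long averaging times. Combined with the Einstein equations, it establishes the conjecture of \cite{GO} for the flat cosmologies, fields and states specified below. It also gives a rigorous lower limit on the scale of a bounce supported by these fields.

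Let $g_{\mu\nu}=\mathrm{diag}(1,-a^2,-a^2,-a^2)$, with spatial sections $\mathbb{R}^3$ and a smooth scale factor $a(t)$. We set $H=\dot a/a$, $\hbar=1$ and $G=M_P^{-2}$. All null geodesics are achronal and have affine parameter $d\lambda=a\,dt$, so they are complete when $\int a\,dt$ diverges at both ends. The averaged null energy of a source with energy density $\rho$ and pressure $p$ is
\begin{equation}
I=\int T_{\mu\nu}k^\mu k^\nu\,d\lambda=\int\frac{dt}{a}\,(\rho+p).
\label{I}
\end{equation}
The total source obeys $\dot H=-4\pi G(\rho_t+p_t)$. For any smooth weight $w$ of compact support, an integration by parts gives
\begin{equation}
4\pi G\int\frac{dt}{a}\,w\,(\rho_t+p_t)=\int\frac{dt}{a}\,\bigl(\dot wH-wH^2\bigr).
\label{geom}
\end{equation}
The last term is the deficit found in \cite{BE}. Since Eq.~(\ref{geom}) already includes all backreaction, the produced quanta cannot reverse its sign. Our task is to bound the left hand side from below using the quantum theory alone.

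Consider a real, minimally coupled field of mass $m\geq0$ in a homogeneous state. For the comoving wavenumber $q$ define $\omega^2=m^2+q^2/a^2$, $v=q/(a\omega)$, $X=\sqrt{a^3\omega}\,\phi_q$ and $P=\sqrt{a^3/\omega}\,\dot\phi_q$. A prime will denote the derivative with respect to the phase $s$, where $ds=\omega\,dt$. The field equation reads
\begin{equation}
X'=P+hX,\qquad P'=-X-hP,\qquad h=\frac{(3-v^2)H}{2\omega}.
\label{XP}
\end{equation}
The moments\footnote{These are the spectral densities of the translation invariant two-point function, symmetrized under $\vec q\to-\vec q$. The state need not be pure or Gaussian. A classical homogeneous part of the field obeys the null energy condition and will be counted as classical matter.} $n=\langle X^2+P^2\rangle$ and $\xi=\langle X^2-P^2\rangle+i\langle XP+PX\rangle$ obey $n'=2h\,\re\xi$ and $\xi'=-2i\xi+2hn$. Hence $\nu=(n^2-|\xi|^2)^{1/2}$ is constant, and $\nu\geq1$ by the uncertainty principle. The variable $z=\xi/(n+\nu)$ then satisfies
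\begin{equation}
z'=-2iz+h(1-z^2),\qquad |z|<1 .
\label{ric}
\end{equation}
The contribution of the mode to $\rho+p=\langle\dot\phi^2+(\vec\nabla\phi)^2/(3a^2)\rangle$ is $\omega\nu J(z)/(2a^3)$, where
\begin{equation}
J(z)=\frac{|1-z|^2+\frac13v^2|1+z|^2}{1-|z|^2}=\frac{A(1+|z|^2)-2B\,\re z}{1-|z|^2},
\label{J}
\end{equation}
with $A=1+v^2/3$ and $B=1-v^2/3$. The formal adiabatic solution of Eq.~(\ref{ric}) is
\[
z=-\tfrac i2h+\tfrac14h'+\tfrac i8(h''-h^3)+\tfrac1{16}(5h^2h'-h''')+\dots
\]
It gives $J=J_0+J_2+J_4+\dots$ with
\begin{gather}
J_0=A,\qquad J_2=\tfrac12(Ah^2-Bh'),\nonumber\\
J_4=\tfrac18A\,(3h^4-2hh''+h'^2)+\tfrac18B\,(h'''-6h^2h').
\label{J024}
\end{gather}

The renormalized enthalpy density is obtained by subtracting these three terms. This agrees with covariant point splitting up to finite renormalizations of the cosmological constant, of $G$ and of the coefficient of $R^2$ in the action \cite{adi,BD}. The first drops out of $\rho+p$ and the second is absorbed in $G$. The third adds a multiple of
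\begin{equation}
\cS=\dddot H+3H\ddot H+6\dot H^2 ,
\end{equation}
which we parametrize by a length $\ell$. For $m>0$ we therefore have
\begin{equation}
\rho+p=\int\frac{d^3q}{(2\pi a)^3}\,\frac\omega2\,\bigl[\nu J(z)-J_0-J_2-J_4\bigr]-\frac{\ln (m\ell)}{48\pi^2}\,\cS .
\label{ren}
\end{equation}

It is convenient to refer the subtraction to an arbitrary frequency $\Lambda>0$. Fix a smooth function $\vartheta(\omega/\Lambda)$ rising from $0$ for $\omega\leq32\Lambda$ to $1$ for $\omega\geq64\Lambda$. Because
\begin{equation}
\dot\omega=-v^2H\omega,\qquad \frac{d\,v^2}{dt}=-2v^2(1-v^2)H,
\label{dots}
\end{equation}
$\omega^4J_4$ is a combination of the five monomials $\dddot H$, $H\ddot H$, $\dot H^2$, $H^2\dot H$, $H^4$, with coefficients polynomial in $v^2$. At $v=1$ it equals $\cS/12$. Since $d^3q/a^3=4\pi v\omega^2d\omega$ and $1-v\leq1-v^2=m^2/\omega^2$, the integral of $(1-\vartheta^6)J_4$ in Eq.~(\ref{ren}) equals $\cS\ln[\max(m,\Lambda)/m]/(48\pi^2)$ plus terms with bounded coefficients. Consequently
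\begin{gather}
\rho+p=\int\frac{d^3q}{(2\pi a)^3}\,\frac\omega2\,\bigl[\nu J(z)-J_0-J_2-\vartheta^6J_4\bigr]+\gamma\,\cS+\cQ,\nonumber\\
\gamma=-\frac{\ln[\ell\max(m,\Lambda)]}{48\pi^2}.
\label{ren2}
\end{gather}
Here $\cQ$ is a combination of the five monomials whose coefficients are constant in time and bounded uniformly in $m/\Lambda$. They converge as $m\to0$, so Eq.~(\ref{ren2}) covers the massless field as well. The number $\gamma$ is proportional to the running coefficient of $R^2$, and $\gamma>0$ is the sign of the Starobinsky model \cite{anom}. We impose on the state only the usual ultraviolet condition: the integral in Eq.~(\ref{ren2}) converges absolutely, and uniformly on bounded time intervals.

Our weights will be $w=f^6$, where $f$ is smooth and compactly supported, with $0\leq f\leq1$ and $|\dot f|\leq10\Lambda$. On the support of $f$ we assume
\begin{equation}
|H|\leq\Lambda,\qquad|\dot H|\leq\Lambda^2,
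\label{bounds}
\end{equation}
and we define
\begin{equation}
\cE=\Lambda^2H^2+\dot H^2+\frac{\ddot H^2}{\Lambda^2},\qquad
\cD=\dot f^2+\frac{\ddot f^{\,2}}{\Lambda^2}+\frac{\dddot f^{\,2}}{\Lambda^4}.
\end{equation}
From now on $C$ denotes numerical constants, possibly different from line to line. They do not depend on the state, the geometry, $f$, $m$, $\ell$ or $\Lambda$. The basic result is the following. \emph{For every mass, every homogeneous state and every scale factor obeying Eq.~(\ref{bounds}),}
\begin{equation}
\int\frac{dt}{a}\,w\,(\rho+p)\;\geq\;\gamma\int\frac{dt}{a}\,w\,\cS-C\int\frac{dt}{a}\,\bigl(w\,\cE+\Lambda^2\cD\bigr).
\label{QEI}
\end{equation}
There is no restriction on the length of the support of $f$, on the total variation of $a$, or on the number of quanta produced. The right hand side contains no term of order $\Lambda^4w$, and this is what makes the inequality useful over infinite times.

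To prove Eq.~(\ref{QEI}) we adopt units $\Lambda=1$ and begin with a single mode. For a complex number $\zeta$ with $|\zeta|<1$, put $\delta=z-\zeta$ and $\mu=2\,\partial J/\partial z$ evaluated at $\zeta$. Then
\begin{equation}
J(z)\geq J(\zeta)+\re(\mu\delta)+\tfrac14|\delta|^2 .
\label{convex}
\end{equation}
Indeed, for $\beta=(1-\zeta)/(1-|\zeta|^2)$, completing the square gives
\[
\frac{|1-z|^2}{1-|z|^2}\geq2\,\re[\bar\beta(1-z)]-|\beta|^2(1-|z|^2),
\]
with equality at $z=\zeta$. The right hand side is a quadratic polynomial with leading part $|\beta|^2|z|^2$, and $|\beta|\geq1/2$. The term of Eq.~(\ref{J}) containing $|1+z|^2$ lies above its tangent plane for the same reason.

Now let $\zeta(s)$ be a smooth trial function. By Eq.~(\ref{ric}),
\begin{equation}
\delta'=-2(i+h\zeta)\delta-h\delta^2-r,\qquad r=\zeta'+2i\zeta-h(1-\zeta^2).
\end{equation}
Let $U(s)\geq0$ and a complex $Y(s)$ be smooth and compactly supported, with $|\zeta|<1$ on the support of $U$. We multiply Eq.~(\ref{convex}) by $U$, use $\nu\geq1$ and $J\geq0$, and add $0=\re\int(Y\delta)'ds$. The result is
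\begin{gather}
\int U\nu J(z)\,ds\geq\int\Bigl[UJ(\zeta)-\re(Yr)+\tfrac14U|\delta|^2-|\cR||\delta|-|hY||\delta|^2\Bigr]ds,\nonumber\\
\cR=U\mu+Y'-2(i+h\zeta)Y.
\label{mode}
\end{gather}
The state enters the right hand side only through the bounded quantity $\delta$, so no control on the amplification of the mode is needed.

The mode integral of Eq.~(\ref{ren2}), integrated against $w\,dt/a$, can be written as
\begin{equation}
\int\frac{d^3q}{(2\pi)^3}\int ds\,\Bigl[U_-\bigl(\nu J-J_0-J_2\bigr)+U_+\bigl(\nu J-J_0-J_2-J_4\bigr)\Bigr],
\label{split}
\end{equation}
where $U_-=w(1-\vartheta^6)/(2a^4)$, $U_+=b^6/(2a^4)$ and $b=f\vartheta$. We apply Eq.~(\ref{mode}) to each weight separately. In both cases we write $F=AU$ and $\Phi=BU$, and we set
\begin{equation}
\Delta=f^3\sqrt{\cE}+\sqrt{\cD},\qquad\text{so that}\qquad\Delta^2\leq2(w\cE+\cD).
\end{equation}

For $U=U_-$ take $\zeta=0$ and $Y=i\Phi$. Then $\mu=-2B$, $r=-h$, $\re(Yr)=0$ and $\cR=i\Phi'$. Since $|\delta|<1$, the last three terms of Eq.~(\ref{mode}) sum to at least $-(|\Phi'|+|h|U)^2/U$. Moreover $\int UJ_2\,ds=\frac12\int(Fh^2+\Phi'h)\,ds$. It follows that
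\begin{align}
\int U_-(\nu J-J_0-J_2)\,ds&\geq-C\int\Bigl(\frac{\Phi'^2}{U}+Uh^2\Bigr)ds\nonumber\\
&\geq-C\int_{\omega\leq64}\frac{\Delta^2}{a^4\omega^2}\,ds .
\label{low}
\end{align}
The last step uses Eq.~(\ref{dots}) and $(\partial_\omega\vartheta^6)^2\leq C(1-\vartheta^6)$. The latter holds because $1-\vartheta^6$ is non-negative and has a bounded second derivative.

For $U=U_+$ take $\zeta=-ih/2+h'/4$. On the support of $U_+$ we have $\omega\geq32$, and Eqs.~(\ref{dots}) and (\ref{bounds}) give $|h|\leq1/16$ and $|h'|\leq4/\omega^2$. Thus $|\zeta|<1/2$ and $|\delta|<2$ there. Direct substitution yields
\begin{align}
r&=\tfrac14(h''-h^3)-\tfrac i4h^2h'+\tfrac1{16}hh'^2,\nonumber\\
\mu&=-2B+2iAh+Ah'-\tfrac12Bh^2+O\bigl(|h|^3+|hh'|+h'^2\bigr),\label{exp}\\
J(\zeta)&=J_0+J_2+\tfrac18A(h^4+h'^2)-\tfrac18Bh^2h'+O\bigl((h^2+|h'|)^3\bigr).\nonumber
\end{align}
We choose $Y=Y_0+Y_1+Y_2$ so as to cancel $\cR$ through second adiabatic order:
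\begin{equation}
Y_0=i\Phi,\qquad Y_1=Fh+\tfrac12\Phi',\qquad Y_2=-\tfrac i2\bigl(Fh'+Y_1'-\tfrac32\Phi h^2\bigr).
\end{equation}
With this choice
\begin{align}
\cR&=Y_2'-\tfrac12hh'Y_0-2h\zeta(Y_1+Y_2)+U\,O\bigl(|h|^3+|hh'|+h'^2\bigr),\nonumber\\
\re(Yr)&=\tfrac14Y_1(h''-h^3)+\tfrac14\Phi h^2h'+\tfrac1{16}Y_1hh'^2-\tfrac i4Y_2h^2h'.
\label{RY}
\end{align}
To estimate these expressions, note that for $j=1,2,3$
\begin{equation}
|\partial_s^{\,j-1}h|\leq\frac{C\sqrt{\cE}}{\omega^{j}},\qquad
|\partial_s^{\,j}F|+|\partial_s^{\,j}\Phi|\leq\frac{C\,b^3\Delta}{a^4\omega^j}.
\label{leib}
\end{equation}
The first bound follows from Eq.~(\ref{dots}). For the second, apply the Leibniz rule to $f^6\vartheta^6a^{-4}A$ and to $f^6\vartheta^6a^{-4}B$. At least three powers of $f$ and of $\vartheta$ always survive. If some derivative acts on $f$, the remaining factors are at most $Ca^{-4}\sqrt{\cD}$. If none does, they are at most $Ca^{-4}f^3\sqrt{\cE}$. In particular $\omega|Y_1|$, $\omega^2|Y_2|$ and $\omega^3|\cR|$ are all bounded by $Cb^3\Delta/a^4$. Comparing Eqs.~(\ref{exp}) and (\ref{RY}) with Eq.~(\ref{J024}), we obtain
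\begin{equation}
UJ(\zeta)-\re(Yr)=U(J_0+J_2+J_4)-\tfrac18\bigl[\Phi(h''-h^3)\bigr]'+O\Bigl(\frac{\Delta^2}{a^4\omega^6}\Bigr).
\label{lag}
\end{equation}
The subtraction terms are thus reproduced exactly, up to a total derivative.

It remains to absorb the two negative terms containing $\delta$ in Eq.~(\ref{mode}). For $Y_1$ we need the sharper bound $|Y_1|\leq Cb^5(|\dot f|+f|H|)/(a^4\omega)$, together with $b|H|(|\dot f|+f|H|)\leq C\Delta^{2/3}$. Young's inequality and $|\delta|<2$ then give
\begin{align}
|hY_0||\delta|^2&\leq\tfrac1{16}U|\delta|^2,\nonumber\\
|hY_1||\delta|^2&\leq\frac{Cb^4\Delta^{2/3}}{a^4\omega^2}\,|\delta|^{4/3}\leq\tfrac1{16}U|\delta|^2+\frac{C\Delta^2}{a^4\omega^6},\\
|\cR||\delta|+|hY_2||\delta|^2&\leq\frac{Cb^3\Delta}{a^4\omega^3}\,|\delta|\leq\tfrac1{16}U|\delta|^2+\frac{C\Delta^2}{a^4\omega^6}.\nonumber
\end{align}
The term $U|\delta|^2/4$ of Eq.~(\ref{mode}) exceeds the sum of the three state-dependent terms on the right. Therefore
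\begin{equation}
\int U_+(\nu J-J_0-J_2-J_4)\,ds\geq-C\int_{\omega\geq32}\frac{\Delta^2}{a^4\omega^6}\,ds .
\label{high}
\end{equation}
We insert Eqs.~(\ref{low}) and (\ref{high}) in Eq.~(\ref{split}) and use $d^3q\,ds=4\pi a^3v\,\omega^3d\omega\,dt$ with $v\leq1$. The expression (\ref{split}) is then bounded below by
\[
-C\Bigl(\int_0^{64}\omega\,d\omega+\int_{32}^\infty\frac{d\omega}{\omega^3}\Bigr)\int\frac{dt}{a}\,\Delta^2,
\]
uniformly in $m$. Finally $|\int w\cQ\,dt/a|\leq C\int\Delta^2dt/a$, after one integration by parts in the term containing $\dddot H$. This proves Eq.~(\ref{QEI}).

Two further facts are needed for the applications. The first is that the term proportional to $\gamma$ has essentially a fixed sign. Integrations by parts give
\begin{equation}
\int\frac{dt}{a}\,w\,\cS=\int\frac{dt}{a}\Bigl[2w\bigl(\dot H^2+\tfrac23H^4\bigr)+\ddot w\dot H-5\dot wH\dot H-\tfrac43\dot wH^3\Bigr].
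\label{Sint}
\end{equation}
The last three terms are at most $Cf^3\sqrt{\cD}\,(|\dot H|+H^2)$ in modulus. Hence the integral (\ref{Sint}) lies between $-C\int\cD\,dt/a$ and $C\int(w\cE+\cD)\,dt/a$.

The second fact is that on a complete end the weight can be switched off at negligible cost. Suppose that $\int^\infty a\,dt=\infty$ and that Eq.~(\ref{bounds}) holds at late times, so that $t$ extends to infinity. For $t_1\geq t_0+3$, let $0\leq\psi\leq1$ be supported in $[t_0,t_1]$ and equal to $1$ on $[t_0+1,t_1-1]$, with edges of a fixed smooth shape. Let $f$ fall from $1$ to $0$ according to $\dot f=-a\psi/\lambda_*$, where $\lambda_*=\int a\psi\,dt$. Since $|H|\leq1$, we have $a\leq e^2\lambda_*$ on $[t_0,t_1]$ and $\int_{t_0}^{t_1}a\,dt\leq C\lambda_*$. Thus $|\dot f|\leq10$, $\cD\leq Ca^2/\lambda_*^2$, and
\begin{equation}
\int_{t_0}^{t_1}\frac{dt}{a}\,\cD\leq\frac{C}{\lambda_*}\to0\qquad\text{for } t_1\to\infty .
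\label{ramp}
\end{equation}
The same construction applies to a complete past.

We can now return to the quanta considered in \cite{Gio}. On a null complete background obeying Eq.~(\ref{bounds}) with $\int\cE\,dt/a<\infty$, let $w\to1$ in this way. Restoring $\Lambda$, we find for a massless field in any homogeneous state\footnote{Here $I$ is the lower limit of the smeared integrals. As $w$ is monotonic on either side of its plateau, this coincides with the improper integral (\ref{I}) whenever the latter exists.}
\begin{equation}
I\geq\frac{1}{24\pi^2}\ln\Bigl(\frac1{\ell\Lambda}\Bigr)\int\frac{dt}{a}\Bigl(\dot H^2+\frac23H^4\Bigr)-C\int\frac{dt}{a}\,\cE .
\label{ANEC}
\end{equation}
The first example of \cite{Gio} is $a=a_1(1+x^2)^{1/4}$, where $x=\tau/\tau_1$ and $\tau$ is the conformal time. With $H_1=1/(a_1\tau_1)$, the first integral in Eq.~(\ref{ANEC}) is
\[
\frac{H_1^3}{16a_1}\int_{-\infty}^{\infty}\frac{(2-3x^2)^2+\frac23x^4}{(1+x^2)^5}\,dx=\frac{109\pi}{2048}\,\frac{H_1^3}{a_1},
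\]
and $\Lambda$ can be taken to be a numerical multiple of $H_1$. The averaged null energies of the field and of the total source therefore satisfy
\begin{equation}
I\geq\frac{H_1^3}{a_1}\Bigl[\frac{109}{49152\,\pi}\ln\Bigl(\frac1{\ell H_1}\Bigr)-C\Bigr],\qquad I_t=-\frac{H_1}{24\pi Ga_1}.
\end{equation}
For small enough $\ell H_1$ the quantum field satisfies the averaged condition strictly, whatever its homogeneous state. In this sense the positive contribution anticipated in \cite{Gio} is present. Its effect, however, is to increase the negative null energy that the remaining matter must provide.

Let us now include the backreaction. The source consists of a cosmological constant, any classical matter obeying the null energy condition, and $N$ free quantum fields in a homogeneous and isotropic state. Each field is either a minimally coupled scalar of arbitrary mass\footnote{This includes the two tensor polarizations when they are described, as in \cite{Gio}, by two massless scalars \cite{FP}.} or a massless conformal field of spin $0$, $1/2$ or $1$. For a conformal field \cite{BD,anom}
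\begin{equation}
\rho+p=\frac{4\rho_0}{3a^4}-\frac43\kappa H^2\dot H+\gamma\,\cS,
\label{conf}
\end{equation}
where $\rho_0\geq0$ depends on the state, $0<\kappa<1$ is fixed by the trace anomaly, and $\gamma$ is a free constant. Such a field evidently obeys Eq.~(\ref{QEI}) too. From here on $\gamma$ is the sum over all fields, and $\gamma_-=\max(0,-\gamma)$.

We shall say that an expansion history is \emph{slower than $\Lambda$} during a given epoch if Eq.~(\ref{bounds}) holds there and if
\begin{equation}
\int_{\mathcal T}\ddot H^2\,dt\leq\Lambda^4\int_{\mathcal T}H^2\,dt
\label{slow}
\end{equation}
on each interval $\mathcal T$ of duration $1/\Lambda$ within that epoch. This expresses the absence of appreciable frequencies above $\Lambda$, such as the Planckian modes of the semiclassical equations that are also discarded in \cite{FW}. For instance, all the scale factors $a_1(1+x^2)^{\alpha/4}$ of \cite{Gio}, including those of the dilaton bounces, have bounded $\ddot H/H$. They are slower than a multiple of $H_1$ that depends only on $\alpha$. Let
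\begin{equation}
\epsilon=C_1\,G\Lambda^2\,(N+|\gamma|),
\end{equation}
where $C_1$ is a numerical constant. We call a contraction or an expansion \emph{sustained} if it includes an interval of duration $T\geq1/\Lambda$ in which $a$ changes by at most a factor $e$ and $|H|\geq\epsilon/T$ throughout. For small $\epsilon$ a tiny fraction of an $e$-fold is enough.

\emph{There are numerical constants $c_0>0$ and $C_1$ such that, whenever}
\begin{equation}
G\Lambda^2\,(N+\gamma_-)\leq c_0,
\label{thr}
\end{equation}
\emph{the solutions of the semiclassical Einstein equations with the above source have the following properties.}
\begin{itemize}
\item[(i)] \emph{A null complete solution that is always slower than $\Lambda$ is Minkowski space.}
\item[(ii)] \emph{Within an epoch slower than $\Lambda$, a sustained contraction is never followed by a sustained expansion.}
\item[(iii)] \emph{If a sustained expansion and its whole past are slower than $\Lambda$, the solution is null incomplete in the past.}
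\end{itemize}
Property (ii) involves only a finite time and assumes nothing about completeness. Note also that the threshold (\ref{thr}) is unaffected by an $R^2$ term of the Starobinsky sign, however large.

The derivation is a weighted focusing argument, in the spirit of \cite{FG,FK}. We set $\Lambda=1$ again. Summing Eq.~(\ref{QEI}) over the fields and using Eqs.~(\ref{geom}) and (\ref{Sint}), we find
\begin{equation}
\int\frac{dt}{a}\bigl(wH^2-\dot wH\bigr)\leq CG\int\frac{dt}{a}\Bigl[(N+\gamma_-)\,w\cE+(N+|\gamma|)\,\cD\Bigr].
\label{sum}
\end{equation}
On a unit interval $\mathcal T$ the interpolation inequality $\int_{\mathcal T}\dot H^2\leq C\int_{\mathcal T}(H^2+\ddot H^2)$ and Eq.~(\ref{slow}) imply $\int_{\mathcal T}\cE\leq C\int_{\mathcal T}H^2\leq C$. On the same interval $a$ varies by at most a factor $e$, and
\[
\max_{\mathcal T}w\leq32\min_{\mathcal T}w+32\Bigl(\int_{\mathcal T}|\dot f|\,dt\Bigr)^6\leq32\min_{\mathcal T}w+C\int_{\mathcal T}\dot f^2\,dt .
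\]
Our weights will be supported on an interval of length at least $1$, which can be covered by unit subintervals overlapping at most twice. Adding their contributions gives $\int w\cE\,dt/a\leq C\int(wH^2+\cD)\,dt/a$. If $c_0$ is small enough, Eq.~(\ref{sum}) therefore becomes
\begin{equation}
\int\frac{dt}{a}\Bigl(\frac12wH^2-\dot wH\Bigr)\leq C_2\,G\,(N+|\gamma|)\int\frac{dt}{a}\,\cD,
\label{key}
\end{equation}
with a numerical constant $C_2$.

For (i), use $|\dot wH|\leq wH^2/4+36\dot f^2$. Take $f=1$ on any given bounded interval and switch it off at both ends as in Eq.~(\ref{ramp}). Equation (\ref{key}) forces $\int H^2dt/a=0$ on that interval, so $H$ vanishes identically.

For (ii), let $f$ rise from $0$ to $1$ during the interval that makes the contraction sustained, and fall back to $0$ during the corresponding interval of the expansion. We use a fixed monotonic profile of slope at most $2$, stretched to each duration $T$. Each interval contributes at least $\epsilon/(T\max a)$ to the left hand side of Eq.~(\ref{key}). Since $T\geq1$ implies $\cD\leq C/T^2$, it contributes at most $CC_2G(N+|\gamma|)/(T\min a)$ to the right hand side. The intermediate epoch adds a non-negative amount on the left and nothing on the right. As $\max a\leq e\min a$ on each interval, this is a contradiction once $C_1>eCC_2$.

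For (iii), suppose that the past is complete. Let $f$ fall as in (ii) and rise in the remote past as in Eq.~(\ref{ramp}). The rise contributes at least $-36\int\dot f^2dt/a$ on the left and a multiple of $\int\cD\,dt/a$ on the right. Both are arbitrarily small, and the same contradiction follows.

The order of the threshold (\ref{thr}) cannot be improved, since the trace anomaly is known to produce bounces at Planckian curvature \cite{anom}. An elementary example is obtained from $N$ identical conformal fields with $\rho_0=0$. Let $\kappa\propto N$ now denote their total anomaly coefficient, and take $\gamma=\kappa/36$. For
\begin{equation}
a(t)=\bigl(\cosh4H_0t\bigr)^{1/4},\qquad H_0^2=\frac{9}{8\pi G\kappa},
\end{equation}
we have $\cS=(48H^2-8H_0^2)\dot H$. Equation (\ref{conf}) then gives $\rho+p=-\dot H/(4\pi G)$ exactly. By energy conservation the Friedmann equation holds as well, for a suitable cosmological constant. This is a complete bounce with $|\ddot H|\leq32H_0^2|H|$. It is slower than $\Lambda=\sqrt{32}\,H_0$, for which $G\Lambda^2\kappa=36/\pi$, so that $G\Lambda^2N$ is a number independent of $N$.

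Isotropy is not needed for property (i) when the quantum fields are minimally coupled scalars. Consider a Bianchi I metric, diagonal or not, with volume element $a^3$. Let $K$ be the symmetric matrix of expansion rates in a parallel transported orthonormal frame, with $3H=\tr K$ and shear $\sigma=K-H\mathbf{1}$. If $\omega\vec v$ is the physical momentum of a mode, Eq.~(\ref{dots}) is replaced by
\begin{equation}
\dot\omega=-(\vec v\cdot K\vec v)\,\omega,\qquad\dot{\vec v}=-K\vec v+(\vec v\cdot K\vec v)\,\vec v .
\end{equation}
Equations (\ref{XP})--(\ref{J024}) remain valid with $h=(3H-\vec v\cdot K\vec v)/(2\omega)$, provided that $p$ is the mean pressure. Choose a null geodesic, with direction $\vec e$ and frequency $\varpi=dt/d\lambda$, so that $\dot\varpi=-(\vec e\cdot K\vec e)\varpi$. We replace the measure $dt/a$ by $\varpi\,dt$, and hence $a^{-4}$ by $\varpi a^{-3}$ in $U_\pm$. We also replace $H$ by $K$, in the operator norm, in $\cE$ and in Eqs.~(\ref{bounds}) and (\ref{slow}). The time derivatives of $\ln a$, $\ln\varpi$, $\ln\omega$ and $\vec v$ are linear in $K$, with coefficients polynomial in the bounded vectors $\vec v$ and $\vec e$. Moreover $|h|\leq2\Lambda/\omega$ and $|h'|\leq6\Lambda^2/\omega^2$. Hence Eqs.~(\ref{low})--(\ref{high}) hold as before. The local terms left by the adiabatic subtraction \cite{aniso} are of fourth order in $K$ and its derivatives. Their coefficients are bounded by $C(N+\bar\gamma)$, where $\bar\gamma$ bounds the moduli of the running couplings of $R^2$ and of the squared Weyl tensor, and they are estimated in the same way as $\cQ$.

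The Einstein equations now give $\dot H=-\frac12\tr\sigma^2-4\pi G(\rho_t+p_t)$, and Eq.~(\ref{geom}) becomes
\begin{equation}
4\pi G\int\varpi\,w\,(\rho_t+p_t)\,dt=\int\varpi\Bigl[\dot wH-w\bigl(H^2+H\,\vec e\cdot\sigma\vec e+\tfrac12\tr\sigma^2\bigr)\Bigr]dt .
\end{equation}
Because $(\vec e\cdot\sigma\vec e)^2\leq\frac23\tr\sigma^2$, the factor in round brackets is at least $\frac12H^2+\frac16\tr\sigma^2=\frac16\tr K^2$. It controls the errors just as $H^2$ did, and Eq.~(\ref{ramp}) holds with $1/\varpi$ in place of $a$. The argument for (i) then shows that one complete null geodesic forces $K=0$. \emph{If $G\Lambda^2(N+\bar\gamma)$ is below a numerical constant, a Bianchi I solution that is always slower than $\Lambda$ is either Minkowski space or has no complete null geodesic.}

In summary, the averaged null energy condition cannot be restored in a flat bouncing universe, but the extent to which free quantum fields can violate it is bounded by the local expansion history. For $|\gamma|$ at most of order $N$, these fields can support a bounce only if $\Lambda$ is at least of order $M_P/\sqrt N$, the species scale at which semiclassical gravity is expected to fail \cite{spe}. A Planckian scale for the bounce, which was inferred heuristically in \cite{Gio}, is thus obtained as a necessary condition, without assuming any energy condition for the quantum matter. We have not evaluated the numerical constants. Inhomogeneous states, interactions, general non-minimal couplings and compact spatial sections are not covered by the present proof.

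\end{document}
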